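\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\nh}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\tF}{\widetilde F}
\newcommand{\Conf}{\operatorname{Conf}}

\begin{document}

\title[Many positive solutions in exterior domains]{Many Positive Solutions for Asymptotically Linear and Superlinear Problems in Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of scalar field equations is shown to have at least $c(\rho/\log\rho)^{N-1}$ positive solutions outside any obstacle that contains a ball of large radius $\rho$, whatever its shape and topology. If $N\ge3$ and the solutions are nondegenerate, their number grows faster than every power of $\rho$.
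\end{abstract}
\maketitle

\section{Introduction}

This paper is about the number of positive solutions of
\begin{equation}\label{P}
-\Delta u+\lambda u=f(u)\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega),
\end{equation}
where $\lambda>0$ and $\Omega\subset\R^N$, $N\ge2$, is an exterior domain. By this we mean a connected open set whose complement $K$, the obstacle, is compact and nonempty. The guiding examples are the saturable nonlinearity of nonlinear optics and the subcritical power,
\begin{equation}\label{fmod}
f(t)=\frac{t^3}{1+st^2},\quad 0<s<\frac1\lambda,\qquad\qquad f(t)=t^p,\quad 1<p<\bar p,
\end{equation}
with $\bar p=(N+2)/(N-2)$ if $N\ge3$ and $\bar p=\infty$ if $N=2$.

For the power, Benci and Cerami \cite{BC} observed that the least action level $m$ of the problem in $\R^N$ is not attained in $\Omega$, and found a positive solution at a higher level when $K$ is small. Bahri and Lions \cite{BaLi} treated obstacles of any size. Maia and Pellacci \cite{MP} then obtained a positive solution in every smooth exterior domain for a class of asymptotically linear $f$ that includes the saturable one; see also \cite{KM}. They assume that the problem in $\R^N$ has a unique positive radial solution, work at levels in $(m,2m)$, and leave multiplicity open, suggesting that it should depend on the topology of $\Omega$.

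The multiplicity results we know are of three kinds. For the power, Cerami and Passaseo \cite{CP1,CP2} and Molle and Passaseo \cite{MoPa} obtain several solutions from the topology or the shape of the obstacle. Dancer and Yan construct, as $\lambda\to\infty$, solutions with a fixed number of peaks, in exterior domains \cite{DY2} and in topologically nontrivial bounded ones \cite{DY1}. For a zero mass equation outside a ball, Clapp, Maia and Pellacci \cite{CMP} use symmetry to show that the number of positive solutions tends to infinity with the radius.

We show that the size of the obstacle alone produces many solutions, at an explicit rate. In the model cases our result reads as follows.

\begin{theorem}\label{intro}
Let $N\ge2$ and let $f$ be one of the functions in \eqref{fmod}. There are $c,\rho_0>0$, depending only on $N,\lambda,f$, such that, if $K$ contains a ball of radius $\rho\ge\rho_0$, then Problem \eqref{P} has at least
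\[
c\,\Big(\frac{\rho}{\log\rho}\Big)^{N-1}
\]
positive solutions, with pairwise different actions. If moreover $N\ge3$ and all positive solutions are nondegenerate, there are at least $\exp\big(c(\log\rho)^{N-1}\big)$ of them.
\end{theorem}

No symmetry, regularity or topological condition is imposed on $K$, and the constants do not depend on its diameter. By scaling, $-\Delta u+\lambda u=u^p$ has at least $c_\Omega(\sqrt\lambda/\log\lambda)^{N-1}$ positive solutions in any fixed smooth exterior domain when $\lambda$ is large. Theorem \ref{intro} is a case of the results of Section \ref{setting}, which give a solution with action very close to $km$ for each $k$ in a long range. For asymptotically linear $f$ they need no uniqueness assumption.

There are two difficulties. The first is that the Palais--Smale condition fails precisely at the levels $km$. We switch off the nonlinearity outside a large ball, and prove that solutions of the truncated problems cannot split as the ball grows, because the attraction between the pieces could not be balanced. The use of approximating problems and local identities of Pohozaev type to recover compactness goes back to \cite{CDS}.

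The second is to find a change of topology near the level $km$, with estimates uniform in $k$ and $K$. As in \cite{BaCo,BaLi}, we use sums of $k$ ground states and homology modulo 2. We link these sums with functions that satisfy a Nehari condition and a barycenter condition in each of $k$ half-cylinders standing on the obstacle. Local constraints of this type were used by Cerami, Passaseo and Solimini \cite{CPS} for equations with a potential.

Section \ref{setting} contains the hypotheses and the general statements. The energy estimates are in Section \ref{asymptotic} and the compactness results in Section \ref{compactness}. The proofs are completed in Section \ref{final}.

\section{Setting of the problem and main results}\label{setting}

After a dilation we may take $\lambda=1$. Functions in $H^1_0(\Omega)$ are extended by zero, and integrals are over $\R^N$ unless otherwise indicated. We write $x=(x',x_N)$, denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and norm of $H^1(\R^N)$, and put
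\[
I(u)=\frac12\|u\|^2-\int F(u),\qquad F(t)=\int_0^tf .
\]
We assume that, for some $1<p\le q<\bar p$,
\begin{gather}
f\in C^1(\R),\quad f=0\ \text{on }(-\infty,0],\quad |f'(t)|\le C(t^{p-1}+t^{q-1})\ \text{for }t>0,\label{f1}\\
g(t):=f(t)/t\ \text{ is strictly increasing on $(0,\infty)$, with limit }l_\infty\in(1,\infty].\label{f2}
\end{gather}
We set $g=0$ on $(-\infty,0]$. The functional $I$ is of class $C^2$, and its nontrivial critical points in $H^1_0(\Omega)$ are the positive solutions of \eqref{P}. A solution $u$ is nondegenerate if $I''(u)$ is invertible on $H^1_0(\Omega)$.

We use the following facts on the problem at infinity
\begin{equation}\label{Pinf}
-\Delta u+u=f(u),\qquad u\in H^1(\R^N).
\end{equation}
Its positive solutions are radial and strictly decreasing about some point \cite{LN}. There is a positive radial solution $w$ of least action $m=I(w)>0$, and $w,\nabla w$ decay exponentially \cite{BL,BGK}. Moreover \cite{JT},
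\begin{equation}\label{poh}
I(u)\ge m\qquad\text{if }u\ne0\text{ and }NI(u)=\|\nabla u\|_2^2 .
\end{equation}
(These references take $f$ odd. To get \eqref{poh} in our setting, apply their statement to a suitable multiple $tu^+$, $0<t\le1$.) Our last hypothesis is
\begin{equation}\label{f3}
l_\infty<\infty,\quad\text{or else condition $(U)$ holds,}
\end{equation}
where $(U)$ means that $w$ is the only positive radial solution of \eqref{Pinf}.

We say that $K$ \emph{screens} an open set $A\subset\R^{N-1}$ if, in some orthonormal coordinates, $K$ contains the graph of a continuous function $\psi:A\to\R$. An obstacle that contains a ball of radius $\rho$ screens an $(N-1)$-dimensional ball of the same radius.

\begin{theorem}\label{main}
Assume \eqref{f1}, \eqref{f2}, \eqref{f3}. There are $k_0\ge2$ and $C_0,c_0>0$, depending only on $N$ and $f$, with the following property. Let $k\ge k_0$ and $L\ge C_0\log k$, and suppose that $K$ screens a set containing $k$ disjoint open balls of radius $2L$. Then \eqref{P} has a positive solution $u$ with
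\[
|I(u)-km|\le e^{-c_0L}<m/4 .
\]
Under $(U)$ one can take $k_0=2$.
\end{theorem}

\begin{theorem}\label{count}
Assume \eqref{f1}, \eqref{f2}, \eqref{f3}. There are $c,\rho_0>0$, depending only on $N$ and $f$, such that the following holds if $K$ screens a ball of radius $\rho\ge\rho_0$.
\begin{enumerate}
\item[(i)] Problem \eqref{P} has at least $c(\rho/\log\rho)^{N-1}$ positive solutions with pairwise different actions.
\item[(ii)] If $N\ge3$ and all positive solutions are nondegenerate, there are at least $\exp\big(c(\log\rho)^{N-1}\big)$ of them.
\end{enumerate}
\end{theorem}

No topological condition can replace the size condition in Theorem \ref{main}.

\begin{proposition}\label{small}
Assume \eqref{f1}, \eqref{f2}, $(U)$, and let $m<E_1<E_2$. If the diameter of $K$ is small enough, no positive solution of \eqref{P} has action in $[E_1,E_2]$.
\end{proposition}

\begin{remark}
The nonlinearities of \cite{MP} satisfy our hypotheses with $l_\infty<\infty$. That paper also requires $f\in C^3(0,\infty)$, $f'(t)>f(t)/t$, $f(t)t-2F(t)\to\infty$ and $(U)$, and gives one solution for an obstacle of any size.
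\end{remark}

\begin{remark}\label{generic}
Nondegeneracy is the usual condition for counting solutions by Morse theory, as in \cite{BC2}. It is generic among smooth obstacles, by the argument of \cite{ST}, which we recall. Let $\theta$ range over the small $C^3$ vector fields that vanish outside a fixed large ball, and pull the equation back from $(\mathrm{id}+\theta)\Omega$ to $\Omega$. This gives a $C^1$ map of $(\theta,u)$, which is Fredholm of index zero in $u$. At a zero with $u\ne0$, an element $z$ of the cokernel of its differential solves the linearized equation in the deformed domain. By Hadamard's formula it also satisfies $\partial_\nu u\,\partial_\nu z=0$ on the boundary. Hopf's lemma and unique continuation give $z=0$. By the transversality theorem, all positive solutions are nondegenerate for a residual set of $\theta$.
\end{remark}

\section{Asymptotic Estimates}\label{asymptotic}

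From now on \eqref{f1} and \eqref{f2} are in force. In this section all constants depend only on $N$ and $f$. Put
\[
\tF(t)=\tfrac12f(t)t-F(t),\qquad Q(u)=\langle I'(u),u\rangle,\qquad \nh=\{u\in H^1(\R^N)\setminus\{0\}:Q(u)=0\}.
\]
The set $\nh$ is closed and bounded away from $0$, and $I=\int\tF$ on it. For $v\in\nh$, the function $t\mapsto I(tv)$ increases on $[0,1]$ and decreases on $[1,\infty)$. For $s\ge0$, the function $t\mapsto\frac12g(s)t^2-F(t)$ has derivative $t(g(s)-g(t))$. Hence
\begin{equation}\label{point}
\tfrac12g(s)t^2-F(t)<\tF(s)\qquad\text{for }s,t\ge0,\ t\ne s .
\end{equation}
In particular $\tF$ is strictly increasing on $[0,\infty)$.

\begin{lemma}\label{minim}
We have $\inf_\nh I=m$. Up to translations and a subsequence, every minimizing sequence converges strongly to an element of $\nh$.
\end{lemma}

\begin{proof}
If $z\ne0$, then $NI(tz)>t^2\|\nabla z\|_2^2$ for small $t>0$. So \eqref{poh} gives
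\begin{equation}\label{cross}
NI(Tz)<T^2\|\nabla z\|_2^2\quad\Longrightarrow\quad\max_{0\le t\le T}I(tz)\ge m .
\end{equation}
For $z\in\nh$ and $T$ large this yields $I(z)\ge m$. Since $w\in\nh$, the infimum is $m$.

Let $(v_n)$ be minimizing and $z_n=v_n/\|v_n\|$. For every $t>0$ we have $t^2/2-\int F(tz_n)\le m+o(1)$. By Lions' lemma \cite{Li}, after translations, $z_n\to z$ weakly and a.e., with $z^+\neq0$. Suppose that $\|v_n\|\to\infty$. Then \eqref{cross} applies to $z_n$ with a fixed $T$, so $m\le I(Tz_n)\le I(2Tz_n)\le m+o(1)$. But
\[
I(2Tz_n)-I(Tz_n)=\int_T^{2T}t\int\big[g(v_n)-g(tz_n)\big]z_n^2\,dx\,dt
\]
has a positive lower limit by Fatou's lemma. Thus $(v_n)$ is bounded, and $v_n\rightharpoonup v$ with $v^+\ne0$.

Put $r_n=v_n-v$. By the Brezis--Lieb lemma,
\[
Q(v)+Q(r_n)\to0,\qquad \int\tF(v)+\int\tF(r_n)\to m .
\]
If $u\ne0$ and $Q(u)\le0$, then $tu\in\nh$ for some $t\le1$. Hence $\int\tF(u)\ge m$, with strict inequality if $Q(u)<0$. Since $\int\tF(v)>0$, it follows that $Q(r_n)\ge0$ for large $n$, so $Q(v)\le0$. In turn this gives $\int\tF(v)=m$, $Q(v)=0$ and $\int\tF(r_n)\to0$. Then $r_n^+\to0$ in measure, and therefore in $L^{p+1}\cap L^{q+1}$. Finally $\|r_n\|^2=Q(r_n)+o(1)\to0$.
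\end{proof}

We introduce a horizontal barycenter and a measure of the tail of a function:
\[
\beta(v)=\int\frac{x'}{1+|x'|}\,v^2\in\R^{N-1},\qquad T_v(r)=\int_{|x'|>r}\big(|\nabla v|^2+v^2\big).
\]
The next estimate takes the place of a nondegeneracy assumption on $w$.

\begin{lemma}\label{tail}
There are $C,\kappa>0$ such that, for all $v\in\nh$ with $\beta(v)=0$ and all $r\ge0$,
\[
\min\{T_v(r),1\}\le C\,(I(v)-m)+Ce^{-\kappa r}.
\]
\end{lemma}

\begin{proof}
Let $\zeta_r(x)=\min\{1,(r+1-|x'|)^+\}$ and fix a small $\varepsilon>0$. We claim that there are $s_0,r_0>0$ such that, if $I(v)\le m+s_0$ and $r\ge r_0$, then $T_v(r)\le\varepsilon$ and $t\zeta_rv\in\nh$ for some $t\in[\frac12,2]$.

Indeed, let $(v_n)$ be a minimizing sequence with $\beta(v_n)=0$, and let $r_n\to\infty$. By Lemma \ref{minim}, $v_n(\cdot+y_n)\to\bar v\in\nh$ along a subsequence. The sequence $(y_n')$ is bounded, since otherwise $|\beta(v_n)|$ would accumulate at $\|\bar v\|_2^2$. Hence $T_{v_n}(r_n)\to0$ and $(\zeta_{r_n}v_n)(\cdot+y_n)\to\bar v$. As $Q(\bar v/2)>0>Q(2\bar v)$, the claim follows.

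Let $v,r,t$ be as in the claim. The sets $\{|x'|>r\}$ have uniform Sobolev constants, so for small $\varepsilon$ their contribution to $I(tv)$ is at least $T_v(r)/10$. Their contribution to $I(t\zeta_rv)$ is at most $6(T_v(r)-T_v(r+1))$. Therefore
\[
m-I(v)\le I(t\zeta_rv)-I(tv)\le6\big(T_v(r)-T_v(r+1)\big)-\tfrac1{10}T_v(r),
\]
that is, $T_v(r+1)\le\frac{59}{60}T_v(r)+\frac16(I(v)-m)$. Iteration gives the result. The cases $r\le r_0$ and $I(v)>m+s_0$ are covered by enlarging $C$.
\end{proof}

Suppose now that $K$ screens $A$, and let
\[
\Omega^+=\{x\in\Omega:\ x'\in A,\ x_N>\psi(x')\}.
\]
Denote by $\Conf_k(\R^n)$ the space of $k$-element subsets of $\R^n$. Let $\CC$ be the set of all $\xi=\{\xi_1,\dots,\xi_k\}\in\Conf_k(\R^{N-1})$ such that the open balls of radius $2L$ centered at the $\xi_i$ are disjoint and contained in $A$.

Fix a smooth nondecreasing function $\vartheta$ with $\vartheta=0$ on $[0,1]$ and $\vartheta=\pi/2$ on $[\frac32,\infty)$. For $\xi\in\CC$ put
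\[
\phi_i=1_{\Omega^+}\cos\vartheta\big(|x'-\xi_i|/L\big)\quad(1\le i\le k),\qquad\phi_0=\Big(1-\sum_{i\ge1}\phi_i^2\Big)^{1/2}.
\]
These functions can jump only on the graph of $\psi$, which lies in $K$. They are therefore smooth in $\Omega$, with $\sum_{i\ge0}|\nabla\phi_i|^2\le CL^{-2}$, and multiplication by them is bounded on $H^1_0(\Omega)$. This is where the obstacle is used. For $u\in H^1_0(\Omega)$ set
\[
v_i=(\phi_iu)\big(\cdot+(\xi_i,0)\big),\qquad E_\xi(u)=\int_{O_\xi}\big(|\nabla u|^2+u^2\big),
\]
where $O_\xi$ is the complement of $\bigcup_i\{x\in\Omega^+:|x'-\xi_i|\le L\}$. Once the points of $\xi$ are locally labelled, $v_i$ and $E_\xi(u)$ are continuous in $(u,\xi)$.

\begin{lemma}\label{lower}
There are $\sigma,c_1,C,L_0>0$ such that the following holds for $L\ge L_0$. If $E_\xi(u)\le\sigma$, and $v_i\in\nh$, $\beta(v_i)=0$ for $i=1,\dots,k$, then
\[
I(u)\ge km+c_1E_\xi(u)-Cke^{-\kappa L}.
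\]
\end{lemma}

\begin{proof}
Write $E=E_\xi(u)$. Since $\sum_{i\ge0}\phi_i^2=1$,
\begin{equation}\label{ims}
\sum_{i\ge0}\big(|\nabla(\phi_iu)|^2+\phi_i^2u^2\big)=|\nabla u|^2+u^2+u^2\sum_{i\ge0}|\nabla\phi_i|^2\quad\text{in }\Omega .
\end{equation}
Integrating over $O_\xi$ we get, for $L$ large and $\sigma\le\frac12$,
\[
E\le\|\phi_0u\|^2+\sum_{i\ge1}T_{v_i}(L)\le2E\le1 .
\]
The function $u1_{O_\xi}$ is of class $H^1$ in each cylinder $\{|x'-\xi_i|<L\}$ and in the exterior of their union. These sets satisfy a uniform cone condition, so the Sobolev inequality gives $\int_{O_\xi}F(u)\le CE^{(p+1)/2}$. Also $\int F(u)\le\sum_{i\ge1}\int F(v_i)+\int_{O_\xi}F(u)$. Integrating \eqref{ims} over $\Omega$ and using Lemma \ref{tail}, we obtain
\begin{align*}
I(u)&\ge\sum_{i\ge1}I(v_i)+\tfrac12\|\phi_0u\|^2-C\big(L^{-2}+\sigma^{(p-1)/2}\big)E\\
&\ge km-Cke^{-\kappa L}+\big(c-CL^{-2}-C\sigma^{(p-1)/2}\big)E .
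\end{align*}
It remains to take $\sigma$ small and $L_0$ large.
\end{proof}

We turn to the upper bound. Let $w_L(x)=w(x)\cos\vartheta(3|x|/L)$. This function is radial, vanishes for $|x|\ge L/2$, and is strictly decreasing in $|x|$ where it is positive. After decreasing $\kappa$ we have $\|w-w_L\|\le Ce^{-\kappa L}$. After increasing $L_0$ there is a unique $t_L>0$ with $t_Lw_L\in\nh$, and $t_L<2$.

\begin{lemma}\label{upper}
There are $s_1,C>0$ such that, for $L\ge L_0$, $y_1,\dots,y_k\in\R^N$ and $t_1,\dots,t_k\in[0,2]$,
\[
I\Big(\sum_jt_jw_L(\cdot-y_j)\Big)\le km+Ck^{q+1}e^{-\kappa L}.
\]
If two of the $y_j$ coincide, or some $t_j\in\{0,2\}$, then $km$ can be replaced by $km-s_1$.
\end{lemma}

\begin{proof}
Let $w_j=w(\cdot-y_j)$ and $u=\sum t_jw_j$. On a ball of radius $Ck$ we have $\|I'\|\le Ck^q$, so replacing $w_L$ by $w$ changes the action by at most $Ck^{q+1}e^{-\kappa L}$. If $u\ne0$, the equation for $w$ and \eqref{point} give
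\begin{align*}
I(u)&=\int\sum_j\frac{t_jw_j}{u}\Big[\tfrac12g(w_j)u^2-F(u)\Big]\\
&\le\sum_j\int\Big[\tfrac12g(w_j)u^2-F(u)\Big]^+\le\sum_j\int\tF(w_j)=km .
\end{align*}
This holds for all nonnegative coefficients. So $I(u)\le(k-1)m$ if two centers coincide or a coefficient vanishes. If $t_j=2$, then $u\ge2w_j$, and the $j$-th term of the middle sum is at most $m':=\int[2g(w)w^2-F(2w)]^+$. By \eqref{point}, $m'<m$. Take $s_1=m-m'$.
\end{proof}

\section{Compactness Condition}\label{compactness}

In this section constants may depend on the domain and on the sequence considered. Fix a smooth function $\chi$ with $\chi=1$ on $(-\infty,0]$, $\chi'<0$ on $(0,1)$ and $\chi=0$ on $[1,\infty)$. Put $\chi_R(x)=\chi(|x|-R)$, $\chi_\infty=1$, and
\[
I_R(u)=\frac12\|u\|^2-\int\chi_RF(u)\ \ge\ I(u).
\]
Let $K\subset B_r$, with $r>1$. Fix $l\in(1,l_\infty)$, and $r_*$ so large that the first Dirichlet eigenvalue $\mu$ of $-\Delta+1$ in $B_{r_*}$ is less than $l$. Set $R_*=r+2r_*+2$.

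We consider radii $R_n\in[R_*,\infty]$ and write $\chi_n=\chi_{R_n}$. We denote by $I_n$ the restriction of $I_{R_n}$ to $H^1_0(\Omega_n)$, where $\Omega_n=\Omega$. For the sake of Proposition \ref{small} we also allow the $\Omega_n$ to be exterior domains with obstacles in $B_{1/n}$. In that case $\Omega$ stands for $\R^N\setminus\{0\}$, and $H^1_0(\Omega)=H^1(\R^N)$. We pass to subsequences without mention.

The first lemma adapts an argument of Jeanjean \cite{Je}.

\begin{lemma}\label{bounded}
If $I_n(u_n)\le C$ and $(1+\|u_n\|)\|I_n'(u_n)\|\to0$, then $(u_n)$ is bounded. In particular, $I_R$ satisfies the Cerami condition on $H^1_0(\Omega)$ for $R_*\le R<\infty$.
\end{lemma}

\begin{proof}
Testing with $u_n^-$ gives $u_n^-\to0$. Suppose that $\|u_n\|\to\infty$, and let $z_n=u_n/\|u_n\|$. By \eqref{point},
\[
I_n(su_n)\le I_n(u_n)+\tfrac12(s^2-1)\langle I_n'(u_n),u_n\rangle\le C+o(1)\qquad(0\le s\le1).
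\]
Hence $\int\chi_nF(tz_n)\ge t^2/2-C-o(1)$ for each $t>0$. The covering argument in Lions' lemma then gives $y_n\in B_{R_n+1}$ such that $z_n(\cdot+y_n)\to z$ weakly and a.e., with $z\ge0$ and $z\ne0$. We may assume that $y_n=0$ or $|y_n|\to\infty$, and we set $\Omega'=\Omega$ or $\Omega'=\R^N$ accordingly.

In both cases $\Omega'$ contains a closed ball $B$ of radius $r_*$ on which $\chi_n(\cdot+y_n)=1$ for large $n$. Fatou's lemma gives $(z,\varphi)\ge l\int_Bz\varphi$ for all $\varphi\ge0$ in $H^1$ with compact support in $\Omega'$. So $z>0$ in $\Omega'$ by the strong maximum principle. But if $\varphi$ is the first eigenfunction of $B$, extended by zero, then $(z,\varphi)\le\mu\int_Bz\varphi$. This is a contradiction.

The last assertion follows because $I_R'$ is a compact perturbation of the identity when $R<\infty$.
\end{proof}

Unlike Palais--Smale sequences, sequences of exact solutions never split.

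\begin{proposition}\label{nosplit}
Let $R_n\to\infty$, and let $u_n\ne0$ be critical points of $I_n$ with $I_n(u_n)\le C$. Then, along a subsequence, one of the following holds:
\begin{enumerate}
\item[(a)] $u_n$ converges strongly to a positive solution $v$ of \eqref{P};
\item[(b)] $u_n(\cdot+y_n)$ converges strongly to a positive solution $v$ of \eqref{Pinf}, for some $|y_n|\to\infty$.
\end{enumerate}
In both cases $I_n(u_n)\to I(v)$.
\end{proposition}

\begin{proof}
Let $G$ be the fundamental solution of $-\Delta+1$, and $\Gamma(t)=(1+t)^{-(N-1)/2}e^{-t}$. Recall that $G,\nabla G\in L^1$ and that, as $|x|\to\infty$,
\[
G(x)=(c_N+o(1))\Gamma(|x|),\qquad\nabla G(x)=-(c_N+o(1))\Gamma(|x|)\frac{x}{|x|},\qquad c_N>0 .
\]
We have $\Gamma(s)\Gamma(t)\le\Gamma(s+t)$. Consequently
\begin{equation}\label{conv}
\Gamma(|x+z|)\le\frac{\Gamma(|x|)}{\Gamma(|z|)},\qquad(G+|\nabla G|)*e^{-a|\cdot|}\le C_a\Gamma(|\cdot|)\quad\text{for }a>1 .
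\end{equation}
Since $N\ge2$, we also have
\begin{equation}\label{gain}
\Gamma(s)\Gamma(t)=o(\Gamma(s+t))\qquad\text{as }s,t\to\infty .
\end{equation}

\emph{Step 1: decomposition.} The $u_n$ are nonnegative and, by Lemma \ref{bounded}, bounded in $H^1$. Extended by zero, they satisfy $-\Delta u_n+u_n\le f(u_n)$ in $\R^N$. As $f$ is subcritical, the local estimate for subsolutions gives $u_n(x)\le C\|u_n\|_{L^2(B_1(x))}$.

Fix $a\in(1/p,1)$ and $\tau>0$ with $g(\tau)\le1-a^2$. The set $\{u_n>\tau\}$ is nonempty, and is covered by a bounded number of balls of radius 2 centered in it. Merging balls that stay at bounded distance, we find points $y^0,\dots,y^\ell$, depending on $n$, such that
\begin{gather*}
|y^0|\le\dots\le|y^\ell|,\qquad|y^i-y^j|\to\infty\quad(i\ne j),\\
\{u_n>\tau\}\subset\bigcup_jB_C(y^j),\qquad u_n(\cdot+y^j)\to v^j\ne0\ \text{ weakly and a.e.}
\end{gather*}
We may assume that $y^0=0$ or $|y^0|\to\infty$. Let $d_n(x)=\min_j|x-y^j|$. From $(-\Delta+a^2)u_n\le C1_{\{u_n>\tau\}}$ we get $u_n\le Ce^{-ad_n}$. Since $u_n\le G*f(u_n)$ and $pa>1$, \eqref{conv} improves this to
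\begin{equation}\label{decay}
u_n\le C\,\Gamma(d_n).
\end{equation}

If $y^0=0$, then $v^0$ is a positive solution of \eqref{P}. If $|y^j|\to\infty$, let $e_j=\lim y^j/|y^j|$ and $s=\lim(|y^j|-R_n)\in[-\infty,\infty]$. Then $v^j$ is a positive solution of $-\Delta v+v=\chi(x\cdot e_j+s)f(v)$ in $\R^N$. Clearly $s\ne+\infty$. If $s$ were finite, testing with $\partial_{e_j}v^j$ would give $\int\chi'(x\cdot e_j+s)F(v^j)=0$, which is false. So $R_n-|y^j|\to\infty$ and $v^j$ solves \eqref{Pinf}.

If $\ell=0$, then \eqref{decay} gives $\|u_n\|^2=\int\chi_nf(u_n)u_n\to\|v^0\|^2$, and the proposition follows. We assume $\ell\ge1$ and seek a contradiction.

\emph{Step 2: the balance of forces.} Let $D=\min_{i\ne j}|y^i-y^j|$ and $e_{ij}=\lim(y^j-y^i)/|y^j-y^i|$. Fix $\theta\in(\frac1{p+1},\frac12)$ and put $B^j=B_{\theta D}(y^j)$. Call an index $i$ \emph{free} if $i\ge1$ or $|y^i|/D\to\infty$. For free $i$ and large $n$,
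\begin{equation}\label{free}
2|y^i|\ge|y^0|+|y^i|\ge D .
\end{equation}
In particular $B^i$ does not meet $B_{r+1}$.

Let $\eta$ be a smooth cut-off function that vanishes near $\overline B_r$ and equals 1 outside $B_{r+1}$. Then
\[
\eta u_n=G*\big(\eta\chi_nf(u_n)+b_n\big),\qquad b_n=-2\nabla\eta\cdot\nabla u_n-u_n\Delta\eta .
\]
By \eqref{decay} and interior estimates, $|b_n|\le C\Gamma(|y^0|)1_{B_{r+1}}$. Write the source $\eta\chi_nf(u_n)+b_n$ as $h_n+\tilde b_n$, where $\tilde b_n=0$ if $y^0=0$ and $\tilde b_n=b_n$ otherwise. Then $|h_n|\le Ce^{-pd_n}$ and $h_n(\cdot+y^j)\to h^j$ a.e. Here $h^j=f(v^j)$, except that $h^0=(-\Delta+1)(\eta v^0)$ when $y^0=0$. In all cases
\begin{equation}\label{posit}
\int h^j(x)\exp(x\cdot e)\,dx>0\qquad\text{for every unit vector }e .
\end{equation}
Indeed, in the exceptional case the integral equals $\lim_{t\to\infty}v^0(te)/G(te)$, and $v^0\ge cG$ outside $B_{r+1}$ by the maximum principle.

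Let $i$ be free, and put
\[
W(z)=\int_{B^i}h_n(x)\nabla G(x-z)\,dx,\qquad\Phi_i=\int_{B^i}F(u_n)\nabla\chi_n .
\]
On $B^i$ we have $h_n=\chi_nf(u_n)$ and $\nabla u_n=\nabla G*(h_n+\tilde b_n)$. Thus
\begin{equation}\label{ident}
\int W\,(h_n+\tilde b_n)+\Phi_i=\int_{B^i}\nabla\big(\chi_nF(u_n)\big)=O\big(D^{N-1}e^{-(p+1)\theta D}\big)=o(\Gamma(D)).
\end{equation}
By \eqref{conv}, $|W(z)|\le C\Gamma(|z-y^i|)$. We split the first integral in \eqref{ident} into four parts.
\begin{itemize}
\item The term $\int W\tilde b_n$ is present only if $|y^0|\to\infty$. It is then $O(\Gamma(|y^0|)\Gamma(|y^i|))=o(\Gamma(D))$, by \eqref{gain} and \eqref{free}.
\item The integral of $Wh_n$ over $B^i$ vanishes, because $\nabla G$ is odd.
\item Its integral outside $\bigcup_jB^j$ is $O(D^{N-1}e^{-(p+1)\theta D})=o(\Gamma(D))$.
\item For $j\ne i$, the balls $B^i$ and $B^j$ are at distance at least $(1-2\theta)D$. The asymptotics of $\nabla G$, \eqref{conv} and dominated convergence give
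\[
\frac1{\Gamma(|y^i-y^j|)}\int_{B^j}Wh_n\to c_N\Big(\int h^i\exp(x\cdot e_{ij})\Big)\Big(\int h^j\exp(x\cdot e_{ji})\Big)e_{ij}.
\]
\end{itemize}
Dividing \eqref{ident} by $\Gamma(D)$, we find that $\varphi_i=\lim\Phi_i/\Gamma(D)$ exists and that
\begin{equation}\label{balance}
\sum_{j\ne i}a_{ij}e_{ij}+\varphi_i=0\qquad\text{for every free }i .
\end{equation}
By \eqref{posit}, $a_{ij}=a_{ji}\ge0$, and $a_{ij}>0$ exactly when $|y^i-y^j|-D$ stays bounded.

If $x\in B^i$ and $\nabla\chi_n(x)\ne0$, then $|x|\ge|y^i|\ge|x-y^i|$, so $x\cdot y^i\ge\frac12|x||y^i|$. Since $\nabla\chi_n(x)$ is a negative multiple of $x$, we get
\begin{equation}\label{inward}
\varphi_i\cdot e_i\le-\tfrac12|\varphi_i| .
\end{equation}

\emph{Step 3: the balance is impossible.} Join $i$ and $j$ when $a_{ij}>0$. This graph has a component $J$ with at least two elements. Let $i=\max J$, which is free. For $j\in J\setminus\{i\}$ we have $|y^j|\le|y^i|$, that is, $(y^j-y^i)\cdot y^i\le-\frac12|y^j-y^i|^2$. Hence $e_{ij}\cdot e_i\le-\frac12\lim D/|y^i|$. Multiplying \eqref{balance} by $e_i$ and using \eqref{inward}, we conclude that $D/|y^i|\to0$.

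The points $y^j$, $j\in J$, lie within distance $O(D)$ of $y^i$. So all $j\in J$ are free and have $e_j=e_i$. Summing \eqref{balance} over $J$ gives $\sum_J\varphi_j=0$, and then \eqref{inward} gives $\varphi_j=0$ for all $j\in J$. Finally, let $z_j=\lim(y^j-y^i)/D$, so that $e_{jj'}=z_{j'}-z_j$ whenever $a_{jj'}>0$. Multiplying the $j$-th equation by $z_j$ and summing, we obtain
\[
0=\sum_{j\ne j'\in J}a_{jj'}(z_{j'}-z_j)\cdot z_j=-\frac12\sum_{j\ne j'\in J}a_{jj'}<0 .
\]
This contradiction ends the proof.
\end{proof}

The next lemma excludes alternative (b) at high levels.

\begin{lemma}\label{entire}
Under \eqref{f3}, the supremum $m^*$ of the actions of the positive solutions of \eqref{Pinf} is finite. Under $(U)$, $m^*=m$.
\end{lemma}

\begin{proof}
Only the case $l_\infty<\infty$ needs a proof. Let $v$ be a positive radial solution. Testing with the first eigenfunction of $B_{r_*}$ shows that $g(v)<l$ somewhere in $B_{r_*}$. As $g$ is bounded, Harnack's inequality gives $v\le v(0)\le C$, with $C$ independent of $v$.

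Let $b$ be defined by $g(b)=1$. Then $v(0)>b$, so $v(r_v)=b/2$ for some $r_v>0$. Suppose that $r_v\to\infty$ along a sequence of solutions. Then $v(r_v+\cdot)$ converges to a bounded nonincreasing solution $V\ge0$ of $V''=V-f(V)$ on $\R$, with $V(0)=b/2$. Necessarily $V(-\infty)=b$ and $V(+\infty)=0$. Conservation of energy gives $\int_0^b(t-f(t))\,dt=0$, contrary to \eqref{f2}. Thus $r_v\le C$. By comparison $v\le Ce^{-c|x|}$, and so $I(v)=\int\tF(v)\le C$.
\end{proof}

\section{The Linking Argument and Proof of the Main Results}\label{final}

Homology and cohomology are singular, with coefficients in $\mathbb Z_2$. With the constants of Section \ref{asymptotic}, put
\[
c_0=\kappa/2,\qquad\delta_0=\tfrac14\min\{m,\,s_1,\,c_1\sigma\}.
\]
Choose $C_0$ so large that, whenever $k\ge2$ and $L\ge C_0\log k$, we have $L\ge L_0$ and $e^{-c_0L}<\delta_0$, and the error terms $Cke^{-\kappa L}$ and $Ck^{q+1}e^{-\kappa L}$ of Lemmas \ref{lower} and \ref{upper} are less than $e^{-c_0L}$. Fix such $k$ and $L$, and assume that $\CC\ne\emptyset$.

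Let $K\subset B_r$, $M=r+L$ and $\Sigma=\partial([-M,M]^N)$. Let $\PP$ be the space of unordered $k$-tuples $z=\{(y_j,t_j)\}$ in $\Sigma\times(0,2)$ with distinct $y_j$. It is a topological manifold of dimension $kN$, without boundary. Define $\gamma:\PP\to H^1_0(\Omega)$ and $\iota:\CC\to\PP$ by
\[
\gamma(z)=\sum_jt_jw_L(\cdot-y_j),\qquad\iota(\xi)=\big\{((\xi_i,M),t_L)\big\}_{i=1}^k .
\]

\begin{proposition}\label{link}
Let $e^{-c_0L}\le\delta\le\delta_0$ and $R\ge\sqrt NM+L$. Let $X$ and $Y$ be the sublevel sets $\{I_R\le km+\delta\}$ and $\{I_R\le km-\delta\}$ in $H^1_0(\Omega)$. Then, for all $j\ge0$,
\[
\dim H_{kN-j}(X,Y)\ \ge\ \operatorname{rank}\big(\iota_*:H_j(\CC)\to H_j(\PP)\big).
\]
In particular $H_{kN}(X,Y)\ne0$.
\end{proposition}

\begin{proof}
We have $I_R=I$ on $\gamma(\PP)$. By Lemma \ref{upper}, $\gamma(\PP)\subset X$ and the set $\PP_0=\{I\circ\gamma\ge km-\delta\}$ is compact. Thus $\gamma$ maps $(\PP,\PP\setminus\PP_0)$ to $(X,Y)$.

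\emph{Step 1: a cohomology class.} Let $\mathcal E\to\CC$ be the vector bundle of rank $kN$ whose fiber over $\xi$ consists of the maps from the set $\xi$ to $\R^N$. On the open set
\[
\mathcal O=\{(u,\xi)\in X\times\CC:\ E_\xi(u)<\sigma,\ v_i\ne0\text{ for all }i\}
\]
define a continuous map $\Theta:\mathcal O\to\mathcal E$ by $\Theta(u,\xi)(\xi_i)=(\beta(v_i),-Q(v_i))$. Let $\ZZ$ be its zero set. By Lemma \ref{lower} and $I_R\ge I$, on $\ZZ$ we have
\[
I_R(u)>km-\delta,\qquad E_\xi(u)\le2\delta/c_1\le\sigma/2 .
\]
The first inequality shows that $\ZZ$ does not meet $Y\times\CC$. The second, with the fact that $\nh$ is closed, shows that $\ZZ$ is closed in $X\times\CC$. By excision, the pull-back under $\Theta$ of the Thom class of $\mathcal E$ is a class of the pair $(X\times\CC,(X\times\CC)\setminus\ZZ)$. It restricts to a class
\[
\omega\in H^{kN}(X\times\CC,Y\times\CC).
\]

\emph{Step 2: its pull-back to $\PP\times\CC$.} Suppose that $(\gamma(z),\xi)\in\mathcal O$. If $\phi_iw_L(\cdot-y_j)\ne0$, then $|y_j'-\xi_i|<2L$ and $y_j$ lies on the top face of $\Sigma$. For each $j$ this happens for at most one $i$. For each $i$ it happens for at least one $j$, because $v_i\ne0$. So, after relabelling,
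\[
v_i(x)=t_i\cos\vartheta(|x'|/L)\;w_L(x'-a_i,\,x_N-M),\qquad a_i=y_i'-\xi_i .
\]
Let $a_i\ne0$. If $x'\cdot a_i>0$, then $v_i(x)$ is at least the value of $v_i$ at the mirror image of $x$ in $\{x'\cdot a_i=0\}$, with strict inequality when $v_i(x)>0$. Hence $\beta(v_i)\cdot a_i>0$. If $|a_i|<L/2$, then $v_i$ is a translate of $t_iw_L$, so $-Q(v_i)$ has the sign of $t_i-t_L$. Note also that $E_\xi(\gamma(\iota(\xi)))=0$.

It follows that $(\gamma(z),\xi)\in\ZZ$ if and only if $z=\iota(\xi)$. Moreover, near the set $\{z=\iota(\xi)\}$, the linear homotopy from $\Theta(\gamma(z),\xi)$ to $(y_i'-\xi_i,\,t_i-t_L)_i$ has no other zeros. The latter map is the difference $z-\iota(\xi)$ in local coordinates of $\PP$. Therefore
\[
(\gamma\times\mathrm{id})^*\omega=(\mathrm{id}\times\iota)^*\Delta\qquad\text{in }H^{kN}\big(\PP\times\CC,(\PP\setminus\PP_0)\times\CC\big),
\]
where $\Delta$ is the Thom class of the diagonal of $\PP\times\PP$. The right-hand side makes sense because $\iota(\CC)\subset\PP_0$, by Step 1.

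\emph{Step 3: duality.} Let $[\PP]\in H_{kN}(\PP,\PP\setminus\PP_0)$ be the fundamental class. For $\eta\in H^j(\PP)$ and $\alpha\in H_j(\CC)$, Step 2 and Poincar\'e duality give
\[
\big\langle\omega,\ \gamma_*(\eta\frown[\PP])\times\alpha\big\rangle=\big\langle\Delta,\ (\eta\frown[\PP])\times\iota_*\alpha\big\rangle=\langle\eta,\iota_*\alpha\rangle .
\]
So the bilinear form that $\omega$ defines on $H_{kN-j}(X,Y)\times H_j(\CC)$ has rank at least that of $\iota_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k_0\ge2$ be the least integer with $(k_0-\frac14)m>m^*$, where $m^*$ is given by Lemma \ref{entire}. Let $k\ge k_0$ and $\delta=e^{-c_0L}$. For large finite $R$, the functional $I_R$ satisfies the Cerami condition. If it had no critical value in $[km-\delta,km+\delta]$, then $Y$ would be a deformation retract of $X$ (see \cite[Chapter 5]{MMP}), contrary to Proposition \ref{link}. So $I_R$ has a critical point with value in this interval. Let $R\to\infty$ and apply Proposition \ref{nosplit}. Alternative (b) is excluded because $km-\delta>m^*$, and (a) gives the solution.
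\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $A$ be the screened ball, centered at the origin.

(i) Take $L=C_0(N-1)\log\rho$. For large $\rho$, the ball $A$ contains $k_1$ disjoint balls of radius $2L$, where $c(\rho/L)^{N-1}\le k_1\le\rho^{N-1}$. Theorem \ref{main} applies to each $k\in[k_0,k_1]$, and the resulting actions are distinct.

(ii) Put $n=N-1\ge2$, $k=\lfloor\sqrt\rho\rfloor$ and $L=C_0\log k$. We may assume that \eqref{P} has a finite number $S$ of positive solutions. Choose $\delta\in[e^{-c_0L},\delta_0]$ so that none of them has action $km\pm\delta$.

If $\bar u$ is one of these solutions, then $I_R''(u)\to I''(\bar u)$ in norm as $u\to\bar u$ and $R\to\infty$. So, for large $R$, the map $I_R'$ is injective and has invertible derivative on a fixed ball around $\bar u$. By Proposition \ref{nosplit}, for large $R$ these balls contain all critical points of $I_R$ with value in $[km-\delta,km+\delta]$, and $km\pm\delta$ are regular values. There are thus at most $S$ such points, all nondegenerate. The Morse inequalities \cite[Chapter 6]{MMP} and Proposition \ref{link} give
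\begin{equation}\label{morse}
S\ge\dim H_*(X,Y)\ge\operatorname{rank}\big(\iota_*:H_*(\CC)\to H_*(\PP)\big).
\end{equation}

Next we deform $\Conf_k(\R^n)$ into $\CC$. First dilate a configuration so that its least distance in the maximum norm is $4L$. Then, in each coordinate direction, replace the coordinates $\tau_1,\dots,\tau_k$ of its points by
\[
\tilde\tau_i=\Big|(-\infty,\tau_i]\cap\bigcup_j[\tau_j,\tau_j+4L]\Big| .
\]
If $\tau_i<\tau_j$, then $\tilde\tau_j-\tilde\tau_i\ge\min\{\tau_j-\tau_i,4L\}$. So the linear homotopy keeps the points distinct, and the final points lie in $[0,4Lk]^n$ and are at least $4L$ apart. For large $\rho$ they form an element of $\CC$. Hence $H_*(\CC)\to H_*(\Conf_k(\R^n))$ is onto.

We now use two facts from F.~Cohen's computation of the homology modulo 2 of configuration spaces \cite{Co}.
\begin{itemize}
\item The space $H_*(\Conf_k(\R^n))$ has a basis formed by the monomials of weight $k$ in commuting variables indexed by the sequences $1\le i_1\le\dots\le i_j\le n-1$, $j\ge0$. A sequence of length $j$ has weight $2^j$.
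\item The inclusion $\R^n\subset\R^{n+1}$ induces an injection $H_*(\Conf_k(\R^n))\to H_*(\Conf_k(\R^{n+1}))$.
\end{itemize}
Forgetting the $t_j$ maps $\PP$ to $\Conf_k(\R^{n+1})$, and the composition of this map with $\iota$ is induced by $x'\mapsto(x',M)$. So the second fact and \eqref{morse} give $S\ge\dim H_*(\Conf_k(\R^n))$.

Let $j_0=\lfloor\frac12\log_2k\rfloor$. There are $\nu=\binom{j_0+n-1}{n-1}-1$ variables with $1\le j\le j_0$, each of weight at most $\sqrt k$. Give each of them an arbitrary exponent in $[0,\sqrt k/\nu]$, and complete the monomial to weight $k$ with the variable of weight one. Since $\nu$ is of order $(\log k)^{n-1}$, we obtain
\[
S\ge(\sqrt k/\nu)^\nu\ge\exp\big(c(\log\rho)^{N-1}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro} and Proposition \ref{small}]
After scaling, both functions in \eqref{fmod} satisfy \eqref{f1} and \eqref{f2}. The first has $l_\infty<\infty$, and the second satisfies $(U)$ by \cite{Kw}. So Theorem \ref{intro} follows from Theorem \ref{count}.

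If Proposition \ref{small} failed, there would be obstacles in $B_{1/n}$ and corresponding positive solutions with actions in $[E_1,E_2]$. Apply Proposition \ref{nosplit} with $R_n=\infty$. In both alternatives the limit solves \eqref{Pinf}. By $(U)$ the actions tend to $m$, a contradiction.
\end{proof}

\begin{remark}
The logarithm in Theorem \ref{count}(i) appears because the errors coming from all $k$ bumps must add up to a small fraction of $m$. A similar factor occurs in the bound of Lin, Ni and Wei \cite{LNW} for the Neumann problem in a bounded domain, where it was removed in \cite{AWZ}. The analogue here would be the packing order $\rho^{N-1}$. By Theorem \ref{count}(ii) and Remark \ref{generic}, this order is far exceeded for generic smooth obstacles when $N\ge3$. We have not been able to decide whether it is always reached when $N=2$, or when there are degenerate solutions.
\end{remark}

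\end{document}
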